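\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ha}{\mathcal{H}}
\newcommand{\stm}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\tsy}{T_{\mathrm{sy}}^\ast}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Principal values on self similar sets]{Principal values on self similar sets: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chousionis and Urba\'nski showed that real analytic homogeneous kernels have no principal values at almost every point of a strongly separated, rotation free self similar set. We give a short proof, in which Rolle's theorem replaces the structure theorem of {\L}ojasiewicz and the rigidity theorem of Mattila, and no ergodic theorem is needed. We also identify the exact non-degeneracy condition on the kernel. A supplementary argument shows that strong separation can be relaxed to separation.
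\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be an $s$-dimensional measure in $\Rd$ and let $\Omega$ be homogeneous of degree zero. The principal value
$$\lim_{\e\to0}\int_{|x-y|>\e}\frac{\Omega(x-y)}{|x-y|^{s}}\,d\mu(y)$$
typically owes its existence to cancellation at all small scales, and such cancellation is expected to force some regularity on $\mu$. For the Riesz kernels, Mattila and Preiss \cite{MP} showed, under density assumptions, that a.e.\ existence of principal values implies rectifiability.

For general kernels, self similar sets are the natural first test. Chousionis \cite{C} constructed homogeneous kernels on Sierpi\'nski gaskets which define $L^2$-bounded operators and have a.e.\ divergent principal values. Chousionis and Mattila \cite{CM} gave a criterion for $L^2$-unboundedness on a self similar set, namely that one integral, taken at a periodic point, is not zero. For a particular kernel and set such non-vanishing can often be checked by hand. For instance, Cuf\'i, Ponce and Verdera \cite[Proposition 5.2]{CPV} show directly that the Cauchy integral has a principal value at no point of the four corner Cantor set. The difficulty is to treat a kernel about whose sign nothing is known.

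This was done by Chousionis and Urba\'nski. Their main result \cite[Theorem 3.6]{CU} says that if $\Omega$ is real analytic, then principal values fail to exist a.e.\ on a strongly separated, rotation free self similar set $C$. We reprove it in Theorem \ref{main}. The kernel has to be non-trivial on the space spanned by $C-C$; this condition is missing from their statement, and it is necessary, see Remark \ref{deg}. Their companion results on symbolic principal values and on maximal operators \cite[Theorems 3.3 and 3.5]{CU} are recovered in Theorems \ref{main} and \ref{max}.

The proof in \cite{CU} is the only earlier one that we know. It considers the potential $f$ generated by the part of $C$ outside a first generation piece $C_1$. {\L}ojasiewicz's structure theorem decomposes the zero set of $f$ into submanifolds, and Mattila's rigidity theorem \cite{M}, combined with a result of Schief \cite{S}, is used to show that these have measure zero. Birkhoff's ergodic theorem then makes a non-zero value of $f$ reappear at infinitely many scales. We take from \cite{CU} the potential, the use of recurrence and the comparison of balls with cylinders, but we need none of these four results. The simplification is to let the kernel choose the piece. We take a direction $e$ in which the kernel is not zero, and a point $p$ of $C$ which is outermost in that direction. On the ray $p+te$ the potential is an analytic function of one variable, which is non-zero for large $t$. If the potential vanished on the piece containing $p$, then by Rolle's theorem all derivatives of this function would vanish at $t=0$.

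The observation behind the last step, Lemma \ref{rolle}, is of a known kind. The presence of small copies of $C$ near each point is what rules out tangent planes in \cite{M} and \cite{BK}, and flatness of smooth functions on fractal sets has been studied in connection with Whitney's extension problem, see Izumi \cite{I}. We include the few lines of proof.

Section \ref{sec:not} contains the definitions, and Section \ref{sec:main} the proof of the Chousionis--Urba\'nski theorem. Section \ref{sec:sep} is not needed for that proof. There we use the same lemma to remove the strong separation hypothesis, which to our knowledge is new.

\section{Notation and Setting}\label{sec:not}

Throughout, $E=\{1,\dots,N\}$ with $N\ge2$, and $\cS=\{S_i\}_{i\in E}$ is a system of \emph{rotation free} similarities of $\Rd$,
$$S_i(x)=r_ix+(1-r_i)p_i,\qquad 0<r_i<1.$$
Its self similar set is the non-empty compact set $C$ with $C=\bigcup_i S_i(C)$. It contains the fixed points $p_i$. For a finite word $v=v_1\dots v_n$, possibly empty, put
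$$S_v=S_{v_1}\circ\dots\circ S_{v_n},\qquad r_v=r_{v_1}\cdots r_{v_n},\qquad C_v=S_v(C).$$
We always assume that $\cS$ is \emph{separated}, that is,
$$\delta:=\min_{i\ne j}\dist(C_i,C_j)>0.$$
It is \emph{strongly separated} if $\delta\ge\max_i\diam(C_i)$. Let $V$ be the linear span of $\{a-b:a,b\in C\}$. Balls $B(x,r)$ are closed.

Each $x\in C$ has a unique \emph{address} $w\in E^\N$ such that $x\in C_{w|_n}$ for all $n$, where $w|_n=w_1\dots w_n$. We write
$$x_n=S_{w|_n}^{-1}(x)$$
for the point with address $w_{n+1}w_{n+2}\dots$.

Let $s>0$ be given by $\sum_i r_i^s=1$. By \cite{H}, $0<\ha^s(C)<\infty$, and under the probability measure $\mu=\ha^s(C)^{-1}\ha^s\lfloor C$ the letters of the address are independent, the letter $i$ having probability $r_i^s$. Moreover $\mu(S_v(A))=r_v^s\mu(A)$ for Borel sets $A\subset C$.

\begin{df}
A point of $C$ is \emph{transitive} if every finite word occurs infinitely often in its address.
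\end{df}

Almost every point is transitive. Indeed, $m$ given disjoint blocks of the address, each as long as the word $u$, all differ from $u$ with probability $(1-r_u^s)^m$, and this tends to $0$. So almost surely $u$ occurs beyond any given position, and there are only countably many words and positions.

\begin{df}
The class $\mathcal G_s$ consists of the kernels $k(z)=\Omega(z)/|z|^{s}$, where $\Omega:\Rd\stm\{0\}\to\R$ is real analytic, homogeneous of degree zero and not identically zero. We call $k$ \emph{non-degenerate} if $k(e)\neq0$ for some $e\in V\stm\{0\}$.
\end{df}

For $g\in L^1(\mu)$ and $x\in C$ with address $w$, let
$$T_\e(g)(x)=\int_{C\stm B(x,\e)}k(x-y)g(y)\,d\mu(y).$$
The \emph{principal value} and the \emph{symbolic principal value} at $x$ are the limits
$$\lim_{\e\to0}T_\e(1)(x)\qquad\text{and}\qquad\lim_{n\to\infty}\int_{C\stm C_{w|_n}}k(x-y)\,d\mu(y),$$
when these exist and are finite. The corresponding maximal operators are $T^*(g)=\sup_{\e>0}|T_\e(g)|$ and
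$$\tsy(g)(x)=\sup_{m<n}\Big|\int_{C_{w|_m}\stm C_{w|_n}}k(x-y)g(y)\,d\mu(y)\Big|.$$

\begin{rem}\label{deg}
If $C$ lies in no hyperplane, then $V=\Rd$ and every $k\in\mathcal G_s$ is non-degenerate. If $k$ is degenerate, then $k(x-y)=0$ for all distinct $x,y\in C$, so the operators above are zero and principal values exist everywhere. This happens for $\Omega(z_1,z_2)=z_2/|z|$ and the middle thirds Cantor set on the horizontal axis of $\R^2$, which is strongly separated. The statements in \cite[Section 3]{CU} must therefore be read with degenerate kernels excluded. The theorems below cover all the remaining cases.
\end{rem}

\section{Real analytic kernels and strongly separated sets}\label{sec:main}

\begin{thm}\label{main}
Let $\cS$ be separated and rotation free, and let $k\in\mathcal G_s$ be non-degenerate. Then at every transitive point, and hence $\mu$-a.e.,
\begin{enumerate}
\item[(i)] the symbolic principal value does not exist;
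\item[(ii)] if $\cS$ is strongly separated, the principal value does not exist.
\end{enumerate}
\end{thm}

We first show that a single integral is not zero.

\begin{lm}\label{rolle}
Let $v$ be a finite word. If $f$ is $C^\infty$ near $C_v$ and vanishes on $C_v$, then $\partial_e^jf$ vanishes on $C_v$ for all $e\in V$ and $j\ge0$.
\end{lm}

\begin{proof}
By induction it suffices to treat $j=1$, and then by linearity we may take $e=a-b$ with distinct $a,b\in C$. Let $x\in C_v$ have address $w$. The segments joining $S_{w|_n}(a)$ to $S_{w|_n}(b)$ are parallel to $e$ and shrink to $x$. For large $n$ their endpoints lie in $C_v$, so by Rolle's theorem each of them contains a zero of $\partial_ef$. By continuity $\partial_ef(x)=0$.
\end{proof}

\begin{pr}\label{nonzero}
If $k\in\mathcal G_s$ is non-degenerate, there is $i\in E$ such that
$$f(x)=\int_{C\stm C_i}k(x-y)\,d\mu(y)$$
does not vanish identically on $C_i$.
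\end{pr}

\begin{proof}
Take $e\in V\stm\{0\}$ with $k(e)\ne0$. Let $p\in C$ maximize $\langle\cdot,e\rangle$ on $C$, and choose $i$ with $p\in C_i$. The ray $\{p+te:t\ge0\}$ meets $C$ only at $p$, so it misses the compact set $C\stm C_i$. Hence $h(t)=f(p+te)$ is real analytic on an open interval containing $[0,\infty)$. It is not identically zero, because
$$t^sh(t)=\int_{C\stm C_i}k\Big(e+\frac{p-y}{t}\Big)\,d\mu(y)\longrightarrow k(e)\,\mu(C\stm C_i)\ne0$$
as $t\to\infty$. So $h^{(j)}(0)=\partial_e^jf(p)$ is non-zero for some $j\geq 0$. By Lemma \ref{rolle}, $f$ cannot vanish identically on $C_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $i$ and $f$ be as in Proposition \ref{nonzero}. Replacing $k$ by $-k$ if necessary, we find by continuity $\eta>0$ and a cylinder $C_u\subset C_i$ on which $f>\eta$. Let $x$ be transitive, with address $w$. Then $x_n\in C_u$ for infinitely many $n$. For these $n$ we have $w_{n+1}=i$. The map $S_{w|_n}$ multiplies the measure by $r_{w|_n}^s$ and the kernel by $r_{w|_n}^{-s}$, so
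\begin{equation}\label{shell}
\int_{C_{w|_n}\stm C_{w|_{n+1}}}k(x-y)\,d\mu(y)=f(x_n)>\eta .
\end{equation}
Thus the sequence defining the symbolic principal value is not Cauchy, which proves (i).

To deduce (ii), put $\e_n=\max\{|x-y|:y\in C_{w|_n}\}$. These radii are positive and tend to $0$, so it is enough to check that
\begin{equation}\label{ball}
C\cap B(x,\e_n)=C_{w|_n}.
\end{equation}
With $j=w_{n+1}$ we have $x_n=r_jx_{n+1}+(1-r_j)p_j$, and $x_{n+1}\ne p_j$ since $w$ is not eventually constant. So $x_n$ is interior to a segment with endpoints in $C$. By strict convexity of balls, $|x_n-y|<\diam(C)$ for all $y\in C$, that is, $\e_n<\diam(C_{w|_n})$. On the other hand, any $y\in C\stm C_{w|_n}$ lies in $C_{w|_{m-1}}\stm C_{w|_m}$ for some $1\le m\le n$, and strong separation gives
$$|x-y|\ge r_{w|_{m-1}}\delta\ge\diam(C_{w|_m})\ge\diam(C_{w|_n})>\e_n.$$
This proves \eqref{ball}.
\end{proof}

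The unboundedness of the maximal operators can also be read off from \eqref{shell}.

\begin{thm}\label{max}
Let $\cS$ be separated and rotation free, and let $k\in\mathcal G_s$ be non-degenerate. Then $T^*$ and $\tsy$ are unbounded in $L^\infty(\mu)$.
\end{thm}

\begin{proof}
Keep the notation of the last proof. Given $M\in\N$, choose indices $1\le n_1<\dots<n_M$ satisfying \eqref{shell}, and let $A$ be the union of the corresponding disjoint sets $C_{w|_n}\stm C_{w|_{n+1}}$. Then $A$ is compact and $x\notin A$. The inequality
$$\int_Ak(z-y)\,d\mu(y)>M\eta$$
holds at $z=x$, and hence for all $z\in C_{w|_l}$ if $l>n_M$ is large. For such $z$ the integral equals $T_\e(\chi_A)(z)$ when $\e$ is small. Also $A\subset C_{w|_{n_1}}\stm C_{w|_l}$. So both $T^*(\chi_A)$ and $\tsy(\chi_A)$ exceed $M\eta$ on $C_{w|_l}$, which has positive measure.
\end{proof}

\section{Principal values on separated sets}\label{sec:sep}

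Without strong separation \eqref{ball} may fail. However, Lemma \ref{rolle} does not require analyticity, so it can be applied to smooth radial truncations of the kernel. This leads to the following extension, which covers for example the four corner Cantor sets of every ratio less than $1/2$.

\begin{thm}\label{sep}
Let $\cS$ be separated and rotation free, and let $k\in\mathcal G_s$ be non-degenerate. Then the principal value exists at no transitive point.
\end{thm}

\begin{proof}
We may assume that $k(e)>0$ for a unit vector $e\in V$, and that $\langle p_i,e\rangle$ is largest for $i=1$. Put $p=p_1$, $r=r_1$ and $D=C\stm C_1$. Every $S_i$ maps the closed half-space $\{y:\langle p-y,e\rangle\ge0\}$ into itself, so this half-space contains $C$. Thus
\begin{equation}\label{half}
|p-y|\ge\delta\quad\text{and}\quad\langle p-y,e\rangle\ge0\qquad\text{for }y\in D.
\end{equation}
Suppose that the principal value exists at a transitive point $x$ with address $w$.

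\smallskip
\emph{Step 1: smooth truncations vanish on $C$.} We use a standard radial averaging, compare \cite[Appendix A]{JM}. For $\varphi\in C_c^\infty((0,\delta))$ the function
$$F(z)=\int k(z-y)\varphi(|z-y|)\,d\mu(y)$$
is smooth on $\Rd$. Let $\rho_n=r_{w|_n}$. Since $\dist(x,C\stm C_{w|_n})\ge\rho_n\delta$, scaling and Fubini's theorem give
$$F(x_n)=\int k(x-y)\,\varphi\Big(\frac{|x-y|}{\rho_n}\Big)d\mu(y)=\int_0^\delta\varphi'(t)\,T_{\rho_nt}(1)(x)\,dt.$$
This tends to $0$, because the principal value exists and $\int\varphi'=0$. Every point of $C$ is a subsequential limit of $(x_n)$, so $F=0$ on $C$. By Lemma \ref{rolle}, $\partial_e^jF(p)=0$ for all $j\ge0$.

\smallskip
\emph{Step 2: removing the cutoff.} Fix $j\ge0$, and for smooth $\psi$ on $(0,\infty)$ let
$$G_\psi(z)=\partial_e^j\big(|z|^jk(z)\psi(|z|)\big).$$
By homogeneity, $\rho^sG_\psi(\rho z)=G_{\psi(\rho\,\cdot)}(z)$ for $\rho>0$. Take a smooth function $\theta$ which is $0$ near $0$ and $1$ on $[r\delta/2,\infty)$, and let $\psi(t)=\theta(t)-\theta(rt)$. Then $\psi\in C_c^\infty((0,\delta))$ and $\sum_{n\ge0}\psi(r^nt)=\theta(t)$, with only finitely many non-zero terms on any bounded interval. The sets $S_1^n(D)$, $n\ge0$, partition $C\stm\{p\}$, and $p-S_1^n(y)=r^n(p-y)$. So Step 1, with $\varphi(t)=t^j\psi(t)$, gives
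\begin{align*}
0=\int G_\psi(p-y)\,d\mu(y)&=\sum_{n\ge0}\int_DG_{\psi(r^n\,\cdot)}(p-y)\,d\mu(y)\\
&=\int_DG_\theta(p-y)\,d\mu(y).
\end{align*}
By \eqref{half}, $\theta=1$ near $|p-y|$ when $y\in D$. Hence
\begin{equation}\label{moments}
\int_D\partial_e^j\big(|\cdot|^jk\big)(p-y)\,d\mu(y)=0\qquad\text{for all }j\ge0.
\end{equation}

\smallskip
\emph{Step 3: moving to infinity in the direction $e$.} For $z\ne0$ and $|t|<1$, the equation $\zeta=z+t|\zeta|e$ has a unique solution $\zeta$. Its length is the positive root of
\begin{equation}\label{quad}
(1-t^2)|\zeta|^2=|z|^2+2t\langle z,e\rangle|\zeta| .
\end{equation}
This root is simple, so the function
$$K(t,z)=\frac{k(\zeta)}{1-t\langle\zeta,e\rangle/|\zeta|}$$
is real analytic on $(-1,1)\times(\Rd\stm\{0\})$.

Its Taylor series in $t$ is given by Lagrange's classical inversion formula, whose proof we recall. Fix $z$, and extend $a(\xi)=|z+\xi e|$ and $b(\xi)=k(z+\xi e)$ holomorphically to a neighbourhood of a small disc $|\xi|\le\e$. For small real $t$, Rouch\'e's theorem shows that $\xi=t|\zeta|$ is the only zero of $\xi-ta(\xi)$ in this disc, and that it is simple. The residue theorem and a geometric series then give
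$$K(t,z)=\frac1{2\pi \mathrm{i}}\oint_{|\xi|=\e}\frac{b(\xi)\,d\xi}{\xi-ta(\xi)}=\sum_{j\ge0}\frac{t^j}{j!}\,\partial_e^j\big(|\cdot|^jk\big)(z).$$
By \eqref{moments}, all derivatives at $0$ of the real analytic function
$$h(t)=\int_DK(t,p-y)\,d\mu(y),\qquad|t|<1,$$
vanish. Thus $h\equiv0$.

Now let $t\uparrow1$, with $z=p-y$ and $y\in D$. By \eqref{half} and \eqref{quad} we have $|\zeta|^2\ge\delta^2/(1-t^2)$, and so
$$\frac{\zeta}{|\zeta|}=\frac{z}{|\zeta|}+te\longrightarrow e$$
uniformly in $y$. For $t$ close to $1$ it follows that $K(t,p-y)>0$ for all $y\in D$. Then $h(t)>0$, a contradiction.
\end{proof}

\end{document}
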